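\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
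\DeclareMathOperator{\Ext}{Ext}

\title{\bf\Large Block Numerical Ranges and the Spectrum:\\ Salemi's Conjecture and Damped Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We disprove Salemi's conjecture that the spectrum of every bounded operator in a separable Hilbert space is the limit of its block numerical ranges along some sequence of successively refined decompositions. It fails already for a damped system $\ddot z+D\dot z+A_0z=0$ with bounded, uniformly positive coefficients. The dividing line is convexity. For every compact set with a non-convex component there is a counterexample whose spectrum is this set together with a convergent sequence. If all components of the spectrum are convex, the conjecture holds under a lifting condition which is satisfied by band matrices, by operators of infinite multiplicity, and by our counterexamples. Under the same condition, block numerical ranges approximate every spectrum of area zero once the decompositions need not refine one another. The conjecture also holds for all essentially normal operators, and hence for the inverse generator of every system with self-adjoint damping and discrete undamped spectrum.
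\end{abstract}

\noindent
{\bf Keywords} Block numerical range, quadratic numerical range, estimable decomposition, Calkin algebra, damped system.

\section{Introduction}

The stability of a damped equation
\begin{equation}\label{sys}
\ddot z(t)+D\dot z(t)+A_0z(t)=0
\end{equation}
in a Hilbert space is closely tied to the spectrum of the non-selfadjoint operator
\begin{equation}\label{AA}
\cA=\begin{bmatrix}0&I\\-A_0&-D\end{bmatrix}
\end{equation}
in the energy space. The numerical range locates this spectrum poorly because it is convex. Jacob, Tretter, Trunk, and Vogt \cite{JTTV} obtained much smaller enclosures, with corners and spectral gaps, from the quadratic numerical range of \cite{LT,LMMT}.

The quadratic numerical range is the second member of a hierarchy. Tretter and Wagenhofer \cite{TW} attached a \emph{block numerical range} $W_\cP(T)$ to each bounded operator $T$ and each finite orthogonal decomposition $\cP$ of the space; see \cite{T,RT,AGKTW} for further developments. Its closure contains the spectrum, and it decreases when $\cP$ is refined. For successive refinements $\cP_1,\cP_2,\dots$ we therefore have
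\begin{equation}\label{chain}
\overline{W(T)}\supset\overline{W_{\cP_1}(T)}\supset\overline{W_{\cP_2}(T)}\supset\dots\supset\sigma(T).
\end{equation}
For matrices, the decomposition into lines gives the spectrum itself. The basic question is whether the method is also complete in infinite dimensions.

Salemi \cite{S} showed that the intersection of the sets $\overline{W_{\cP_k}(T)}$ equals $\sigma(T)$ for some choices of the decompositions and not for others. He conjectured that a good choice, called \emph{estimable}, exists for every bounded operator in a separable Hilbert space. This is known for special classes such as normal operators, see e.g.\ \cite{YC}. To our knowledge the general case has remained open.

In this paper we show that the conjecture is false, and we identify the geometric reason. For every compact set $K\subset\C$ with a non-convex component we construct an operator without estimable decomposition whose spectrum consists of $K$ and a convergent sequence, see Theorem~\ref{counter}. The operator can be taken arbitrarily close to a normal one. A counterexample also occurs among the operators \eqref{AA} with bounded, self-adjoint, uniformly positive $A_0$ and $D$, see Theorem~\ref{dampneg}.

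In the other direction, the conjecture holds if all components of the spectrum are convex, see Theorem~\ref{convex}. This covers quasinilpotent operators and operators with real or totally disconnected spectrum. Here we assume a lifting property, which holds for all band matrices and all operators of infinite multiplicity, and in particular for our counterexamples. Within this class convexity is the exact condition, see Corollary~\ref{dichotomy}. If the spectrum has area zero, the only obstacle within this class is the requirement that the decompositions refine one another: every neighbourhood of the spectrum then contains a block numerical range, see Theorem~\ref{thin}. Finally, the conjecture holds for all essentially normal operators, see Theorem~\ref{essnormal}. As an application, block numerical ranges determine the spectrum of \eqref{AA} completely if $A_0^{-1}$ is compact and the damping is self-adjoint, and also for the pipe model studied in \cite{JTTV}.

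Our proofs rest on a criterion valid for all bounded operators, see Theorem~\ref{criterion}. It says that $T$ has an estimable decomposition if and only if every $T-\lambda$, $\lambda\in\rho(T)$, can be made uniformly accretive modulo compact operators by multipliers taken from one commutative algebra generated by countably many projections. The use of multipliers to sharpen numerical range enclosures goes back at least to B\"ogli and Marletta \cite{BM}; the difficulty here is that they have to commute.

For the counterexamples we have to control arbitrary decompositions, with no bound on the number of blocks. We show that a sequence which resolves an isolated spectral point $\mu$ with self-adjoint Riesz projection is forced to contain this projection in the limit. On its range, a multiplier at $\lambda_0$ then works along the whole ray from $\lambda_0$ pointing away from $\mu$, and this is incompatible with a non-convex spectrum. For the positive results we use an explicit triangular form of $T\oplus\dots\oplus T$, which plays the part of Schur's theorem.

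We use the following notation. All Hilbert spaces are complex, and $H$ is separable and infinite dimensional. For an element $x$ of a unital $C^*$-algebra, $C^*(x)$ is the unital $C^*$-algebra generated by $x$, $\spr x$ is the spectral radius, $\Re x=\frac12(x+x^*)$, and $x\gg0$ means that $x$ is positive and invertible. Subalgebras and representations are unital. By $X^{(n)}$, $n\le\infty$, we denote the orthogonal sum of $n$ copies of $X$, and $X$ has \emph{infinite multiplicity} if it is unitarily equivalent to $X^{(\infty)}$.

\section{Operator framework}

In this section we fix the notions in Salemi's conjecture and state the lifting property. Let $T\in B(H)$.

A \emph{decomposition} is a family $\cP=\{P_1,\dots,P_n\}$ of non-zero, mutually orthogonal projections, called \emph{blocks}, with sum $I$. For unit vectors $x_i\in P_iH$ put $T_x:=(\la Tx_j,x_i\ra)_{i,j=1}^n$. The \emph{block numerical range} is
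\[
W_\cP(T):=\bigcup_x\sigma(T_x).
\]
A decomposition $\cP'$ \emph{refines} $\cP$ if every block of $\cP$ is a sum of blocks of $\cP'$. By \cite{TW}, we then have $W_{\cP'}(T)\subset W_\cP(T)\subset W(T)$, and always $\sigma(T)\subset\overline{W_\cP(T)}$.

\begin{defn}
A sequence $(\cP_k)$ of decompositions is \emph{refining} if $\cP_{k+1}$ refines $\cP_k$ for all $k$. In this case we set
\[
W_\infty(T):=\bigcap_{k}\overline{W_{\cP_k}(T)}.
\]
It is \emph{total} if no subspace of dimension greater than one lies in the range of a block of every $\cP_k$. An \emph{estimable decomposition} for $T$ is a total refining sequence with $W_\infty(T)=\sigma(T)$.
\end{defn}

Our negative results apply to all refining sequences, total or not.

\begin{lem}\label{vectors}
Let $\cP$ be a decomposition and $\lambda\in\C$.
\begin{enumerate}
\item[\rm(i)] If $\lambda\in W_\cP(T)$, there is a unit vector $v$ such that $\la P(T-\lambda)v,v\ra=0$ for all $P\in\cP$, and $P(T-\lambda)v=0$ for all $P\in\cP$ of rank one.
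\item[\rm(ii)] If there are unit vectors $u_j\to0$ weakly with $\la P(T-\lambda)u_j,u_j\ra\to0$ for all $P\in\cP$, then $\lambda\in\overline{W_\cP(T)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $\xi$ is a unit eigenvector of $T_x$ at $\lambda$, then $v=\sum_i\xi_ix_i$ satisfies $(T-\lambda)v\perp x_i$ for all $i$.

(ii) We may assume that the limits $c_i=\lim_j\|P_iu_j\|$ exist. Note that $c_i=0$ if $P_i$ has rank one. Put $v_j=\sum_{c_i>0}P_iu_j$, so that $\|v_j-u_j\|\to0$. For large $j$ choose unit vectors $x_i^j\in P_iH$ as follows. If $c_i>0$, let $x_i^j=P_iu_j/\|P_iu_j\|$. If $c_i=0$ and $P_i$ has rank at least two, take $x_i^j\perp(T-\lambda)v_j$. If $P_i$ has rank one, take a fixed vector. In all three cases $\la(T-\lambda)v_j,x_i^j\ra\to0$. Thus $(T_{x^j}-\lambda)\xi^j\to0$ for the vectors $\xi^j=(\|P_iv_j\|)_i$, whose norms tend to $1$. Any limit point of the matrices $T_{x^j}$ has the eigenvalue $\lambda$, and the claim follows from the continuity of eigenvalues.
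\end{proof}

Let $\cQ=\cQ(H)$ be the Calkin algebra and $\pi:B(H)\to\cQ$ the quotient map. Throughout, $t:=\pi(T)$, so that $\sigma(t)$ is the essential spectrum of $T$. For $\cP$ we denote by $\cD(\cP)\subset\cQ$ the linear span of the elements $\pi(P)$, $P\in\cP$.

\begin{defn}
A separable $C^*$-subalgebra $\fA\subset\cQ$ is \emph{liftable} if there is a unital completely positive map $\Phi:\fA\to B(H)$ with $\pi\circ\Phi=\mathrm{id}$. We say that $T$ has the \emph{lifting property} if $C^*(t)$ is liftable.
\end{defn}

\begin{rem}\label{liftrem}
Every operator of infinite multiplicity has the lifting property, since $\pi$ is injective on $C^*(T)$. In particular, $T^{(\infty)}$ has it for every $T$. By the Choi--Effros theorem \cite{CE}, it also holds whenever $t$ lies in a nuclear $C^*$-subalgebra of $\cQ$. This includes all essentially normal operators, and all weighted shifts and band matrices, because $\ell^\infty(\mathbb Z)\rtimes\mathbb Z$ is nuclear.
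\end{rem}

\section{Block numerical ranges and commuting multipliers}

In this section we translate the conjecture into a statement about the Calkin algebra. No assumption on $T$ is needed.

\begin{defn}
An element $m\in\cQ$ is a \emph{multiplier} for $t$ at $\lambda\in\C$ if $\Re\big(m(t-\lambda)\big)\gg0$. A \emph{chain} is an increasing sequence $(\cD_k)$ of finite dimensional commutative $C^*$-subalgebras of $\cQ$.
\end{defn}

A multiplier at $\lambda$ is also one at all nearby points. Every refining sequence gives rise to the chain $(\cD(\cP_k))$.

\begin{prop}\label{necessary}
If $\lambda\notin\overline{W_\cP(T)}$, then $\cD(\cP)$ contains a multiplier for $t$ at $\lambda$.
\end{prop}

\begin{proof}
Let $p_i=\pi(P_i)$. The set
\[
Z=\big\{\big(\omega(p_i(t-\lambda))\big)_{i=1}^n\mid\omega\text{ a state of }\cQ\big\}\subset\C^n
\]
is compact and convex. By Glimm's lemma \cite[Section~II.5]{D}, on any separable subalgebra of $B(H)$ the state $\omega\circ\pi$ is the limit of vector states along a weakly null sequence. Hence $0\notin Z$ by Lemma~\ref{vectors}~(ii). So there are $m_i\in\C$ and $c>0$ with $\Re\sum m_iz_i\ge c$ on $Z$, and $m=\sum m_ip_i$ satisfies $\Re(m(t-\lambda))\ge c$.
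\end{proof}

\begin{prop}\label{sufficient}
Let $\cP$ be a decomposition and $K\subset\rho(T)$ compact. Let $\cD\supset\cD(\cP)$ be a finite dimensional commutative $C^*$-subalgebra of $\cQ$ which contains a multiplier for $t$ at each point of $K$. Then $\cP$ has a refinement $\cP'$ with
\[
\cD(\cP')=\cD,\qquad\overline{W_{\cP'}(T)}\cap K=\emptyset.
\]
Moreover, $\cP'$ can be chosen so that finitely many given vectors are arbitrarily close to the span of the ranges of its blocks of rank one.
\end{prop}

\begin{proof}
Projections lift from Calkin algebras, so $\cP$ has a refinement $\cS$ with $\cD(\cS)=\cD$. Choose an orthonormal basis of $H$ which is a union of bases of the spaces $SH$, $S\in\cS$. Let $F_j$ be the projection onto the span of its first $j$ vectors. Let $\cS_j$ consist of the rank one projections onto these $j$ vectors and of the non-zero projections $S(I-F_j)$. Then $\cS_j$ refines $\cS$, $\cD(\cS_j)=\cD$, and $F_j\to I$ strongly. It suffices to show that $\overline{W_{\cS_j}(T)}\cap K=\emptyset$ for all large $j$.

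Otherwise, along a subsequence, there are $\lambda_j\in W_{\cS_j}(T)$ with $\lambda_j\to\lambda\in K$. Lemma~\ref{vectors}~(i) yields unit vectors $v_j$ such that $y_j:=(T-\lambda_j)v_j$ satisfies
\[
F_jy_j=0,\qquad\la Sy_j,v_j\ra=0,\quad S\in\cS.
\]
Thus $y_j\to0$ weakly. Since $\lambda\in\rho(T)$, also $v_j=(T-\lambda_j)^{-1}y_j\to0$ weakly. Let $M$ be a linear combination of blocks of $\cS$ such that $\pi(M)$ is a multiplier at $\lambda$. Then $\liminf_j\Re\la M(T-\lambda)v_j,v_j\ra>0$. But
\[
\la M(T-\lambda)v_j,v_j\ra=(\lambda_j-\lambda)\la Mv_j,v_j\ra\to0,
\]
a contradiction.
\end{proof}

\begin{thm}\label{criterion}
Let $(\cD_k)$ be a chain, and let $G$ be the set of all $\lambda\in\rho(T)$ at which $\bigcup_k\cD_k$ contains a multiplier for $t$. Then there is a total refining sequence with $W_\infty(T)\cap G=\emptyset$. In particular, $T$ has an estimable decomposition if and only if there is a chain with $G=\rho(T)$.
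\end{thm}

\begin{proof}
The set $G$ is open, hence the union of compact sets $K_k$. By compactness, after passing to a subsequence of the chain, $\cD_k$ contains a multiplier at each point of $K_k$. Let $(h_i)$ be dense in $H$. Starting from $\cP_0=\{I\}$, Proposition~\ref{sufficient} gives refinements $\cP_k$ of $\cP_{k-1}$ with $\cD(\cP_k)=\cD_k$ and $\overline{W_{\cP_k}(T)}\cap K_k=\emptyset$. We arrange that $h_1,\dots,h_k$ are within $1/k$ of the span of the rank one blocks of $\cP_k$. A subspace of dimension greater than one which lies in a block of every $\cP_k$ would be orthogonal to all these spans, so the sequence is total. The necessity in the last claim is Proposition~\ref{necessary}.
\end{proof}

\section{Isolated spectral points: failure of the conjecture}

In this section we show that a chain which resolves an isolated spectral point is rigid there, and we deduce the counterexamples.

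We use two known tools. The first is Vesentini's theorem \cite{V}: if $F$ is a holomorphic function on a domain with values in a Banach algebra, then $\log\spr F$ is subharmonic or identically $-\infty$. Since a line segment is not polar, this implies:
\begin{equation}\label{ves}
\text{if $\spr F=0$ on a line segment, then $\spr F=0$ on the whole domain.}
\end{equation}
The second is a version of the scaling theorem for the structured singular value, cf.\ \cite{BFT,MT}. We include the proof.

\begin{lem}\label{scaling}
Let $\cE$ be a commutative $C^*$-subalgebra of a $C^*$-algebra $\fB$, and let $y\in\fB$. Suppose that $1-g\varrho(y)$ is injective for every representation $\varrho$ of $\fB$ and every contraction $g$ commuting with $\varrho(\cE)$. Then there is $s\in\cE$, $s\gg0$, with $\|sys^{-1}\|\le1$.
\end{lem}

\begin{proof}
If $f-y^*fy\gg0$ for some positive $f\in\cE$, then $f\gg0$ and $s=f^{1/2}$ has the required property. Otherwise we separate the convex cone $\{f-y^*fy\mid 0\le f\in\cE\}$ from the open cone of positive invertible elements. This gives a state $\omega$ with $\omega(f)\le\omega(y^*fy)$ for all positive $f\in\cE$. In its GNS representation, with cyclic vector $v$, we have $\|av\|\le\|ayv\|$ for $a\in\cE$. Define $g(ayv):=av$, extend by continuity, and put $g:=0$ on $(\cE yv)^\perp$. Then $g$ is a contraction commuting with $\cE$ and $gyv=v$, a contradiction.
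\end{proof}

\begin{prop}\label{rigid}
Let $\cD$ be the union of a chain $(\cD_k)$. Let $\mu$ be an isolated point of $\sigma(t)$ whose Riesz idempotent $q$ is self-adjoint, and suppose that $\cD$ contains a multiplier for $t$ at every point of a punctured neighbourhood of $\mu$. If $m_0\in\cD$ and $\Re(m_0(t-\lambda_0))\ge c_0>0$, then for all
\[
\lambda=\lambda_0+\kappa(\lambda_0-\mu),\qquad\kappa\ge0,
\]
the element $(t-\lambda)q$ has an inverse in $q\cQ q$ of norm at most $\|m_0\|/c_0$.
\end{prop}

\begin{proof}
We may assume that $\mu=0$. Choose $r>0$ such that $\cD$ contains a multiplier at each point of $\Delta:=\{\lambda\mid 0<|\lambda|\le2r\}$. Represent $\cQ$ faithfully on a Hilbert space.

\smallskip
\emph{Step 1: a diagonal part of $t$.}
For each minimal projection $e$ of $\cD_k$ pick a unit vector $v_e$ in its range, and put $d_k=\sum_e\la tv_e,v_e\ra e$. If $m\in\cD_j$ and $\Re(m(t-\lambda))\ge c$, then testing with the vectors $v_e$ shows that $\Re(m(d_k-\lambda))\ge c$ for $k\ge j$. Let $d$ be a weak operator cluster point of the bounded sequence $(d_k)$. It lies in the commutative von Neumann algebra generated by $\cD$, and
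\begin{equation}\label{diag}
\Re\big(m(t-\lambda)\big)\ge c\ \Longrightarrow\ \Re\big(m(d-\lambda)\big)\ge c,\qquad m\in\cD,\ \lambda\in\C,\ c>0.
\end{equation}
In particular, every multiplier in $\cD$ is invertible, and $\sigma(d)\cap\Delta=\emptyset$. Let $\cE$ be the commutative $C^*$-algebra generated by $\cD$ and $d$, and let $\fB$ be generated by $\cE$ and $t$. Let $p\in\cE$ be the spectral projection of $d$ for $\{0\}$, and put $b:=t-d$. Then
\begin{equation}\label{dres}
dp=0,\qquad\|(d-\lambda)^{-1}\|\le1/r\quad\text{for }|\lambda|=r.
\end{equation}
We shall prove that $q=p$.

\smallskip
\emph{Step 2: positive perturbations.}
Consider any representation of $\fB$, which we suppress in the notation, and let $g$ commute with $\cE$, $0\le g\le1$. We claim that
\begin{equation}\label{posg}
\sigma(d+gb)\cap\Delta=\emptyset.
\end{equation}
Let $\lambda\in\Delta$ and $m\in\cD$ with $\Re(m(t-\lambda))\ge c>0$. By \eqref{diag},
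\begin{align*}
\Re\big(m(d-\lambda+g^{\frac12}bg^{\frac12})\big)
&=g^{\frac12}\Re\big(m(t-\lambda)\big)g^{\frac12}+(1-g)\Re\big(m(d-\lambda)\big)\\
&\ge c.
\end{align*}
Hence $1+g^{1/2}(d-\lambda)^{-1}bg^{1/2}$ is invertible. So is $1+g(d-\lambda)^{-1}b$, which proves \eqref{posg}.

\smallskip
\emph{Step 3: small complex perturbations.}
Let $\delta:=\min\{1,r/(1+\|b\|)\}$, with the norm taken in $\fB$. We claim that, in every representation,
\begin{equation}\label{cplxg}
d+gb-\lambda\ \text{ is invertible if $g$ commutes with $\cE$, }\ \|g\|<\delta,\ \ 0<|\lambda|\le r.
\end{equation}
For such $g$, the circle $|\lambda|=r$ lies in the resolvent set of $d+gb$ by \eqref{dres}. Thus
\[
N(g):=\frac1{2\pi\mathrm i}\oint_{|\lambda|=r}\lambda\,(\lambda-d-gb)^{-1}\,\mathrm d\lambda
\]
is holomorphic in $g$, and \eqref{cplxg} says that $\spr N(g)=0$. By \eqref{posg} this holds if $g\ge0$. For self-adjoint $g$ apply \eqref{ves} to $w\mapsto N\big((1-w)\frac\delta2+wg\big)$. Its domain is convex and contains $0$ and $1$, and the argument of $N$ is positive for small real $w$. For general $g$ apply \eqref{ves} to $w\mapsto N(\Re g+w\Im g)$. Its domain is convex and contains $0$ and $\mathrm i$, and the argument is self-adjoint for real $w$.

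\smallskip
\emph{Step 4: scaling.}
Let $C:=2(1+\|d\|)/\delta$. For $0<\eps<\min\{r,1\}$ put $u:=\eps^{-1/2}p+(1-p)$. Then $\|(d+\eps)u^2\|\le1+\|d\|$. If $g$ is a contraction commuting with $\cE$ in some representation, we may therefore apply \eqref{cplxg} with $\lambda=-\eps$ and with $-C^{-1}g(d+\eps)u^2$ in place of $g$. It follows that $1-C^{-1}gu^2b$ is invertible, and hence so is the similar operator $1-C^{-1}g\,ubu$. Lemma~\ref{scaling} yields $s\in\cE$, $s\gg0$, such that $b':=sbs^{-1}$ satisfies $\|ub'u\|\le C$. With $b'':=(1-p)b'(1-p)$ we obtain
\begin{equation}\label{small}
\|b'\|\le C,\qquad\|b'-b''\|\le\|pb'\|+\|b'p\|\le2C\sqrt\eps.
\end{equation}

\smallskip
\emph{Step 5: $q=p$.}
By \eqref{posg}, the circle $|\lambda|=r$ lies in the resolvent set of $d+wb$ for $w\in[0,1]$, and hence for all $w$ in a domain containing $[0,1]$. Let $q(w)$ be the Riesz idempotent of $d+wb$ for the interior of this circle. It is holomorphic in $w$, and $q(1)=q$.

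Let $0\le w\le\min\{1,r/(2C)\}$. Then $sq(w)s^{-1}$ is the corresponding idempotent of $d+wb'$. That of $d+wb''$ is $p$, because this operator vanishes on the range of $p$ and has no spectrum in $|\lambda|\le r$ on its complement. On the circle, both resolvents are bounded by $2/r$. The resolvent identity and \eqref{small} give
\[
\spr\big(q(w)-p\big)\le\|sq(w)s^{-1}-p\|\le r\Big(\frac2r\Big)^2w\cdot2C\sqrt\eps\le4\sqrt\eps.
\]
Neither $C$ nor $q(w)$ depends on $\eps$, so $\spr(q(w)-p)=0$ for these $w$. By \eqref{ves}, $\spr(q-p)=0$. Since $q-p$ is self-adjoint, $q=p$.

\smallskip
\emph{Step 6: conclusion.}
Now $q$ commutes with both $t$ and $m_0$, and $dq=0$. By \eqref{diag}, $\Re(-\lambda_0m_0)q\ge c_0q$. For $\lambda=(1+\kappa)\lambda_0$ it follows that
\[
\Re\big(m_0(t-\lambda)\big)q=\Re\big(m_0(t-\lambda_0)\big)q+\kappa\Re(-\lambda_0m_0)q\ge c_0q.
\]
So $m_0(t-\lambda)q$ has an inverse in $q\cQ q$ of norm at most $1/c_0$, and the claim follows.
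\end{proof}

\begin{cor}\label{obstruction}
Let $\mu_n$, $n\in\N$, be isolated points of $\sigma(T)$ whose Riesz projections $Q_n$ are self-adjoint. Let $\lambda_0\in\rho(T)$ and $\beta\in\C$ be such that $\lambda_0$ lies on the open segment from $\mu_n$ to $\beta$ for all $n$. Suppose that the essential norms of $\big((T-\beta)|_{Q_nH}\big)^{-1}$ tend to infinity. Then for every refining sequence,
\begin{itemize}
\item either $\lambda_0\in W_\infty(T)$,
\item or, for all large $n$, the point $\mu_n$ is not isolated in $W_\infty(T)$.
\end{itemize}
In both cases $W_\infty(T)\ne\sigma(T)$.
\end{cor}

\begin{proof}
If $\lambda_0\notin W_\infty(T)$, Proposition~\ref{necessary} gives $m_0\in\bigcup_k\cD(\cP_k)$ with $\Re(m_0(t-\lambda_0))\ge c_0>0$. If $\mu_n$ is isolated in $W_\infty(T)$, it also gives multipliers at all points of a punctured neighbourhood of $\mu_n$. Proposition~\ref{rigid} with $q=\pi(Q_n)$ and $\lambda=\beta$ then bounds the $n$-th essential norm by $\|m_0\|/c_0$. This is impossible for large $n$.
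\end{proof}

\begin{thm}\label{counter}
Let $K\subset\C$ be a compact set with a non-convex component, and let $\eta>0$. There is an operator $T\in B(H)$ of infinite multiplicity, at distance at most $\eta$ from a normal operator, such that
\[
\sigma(T)=K\cup\{\mu_n\mid n\in\N\}
\]
for a sequence $(\mu_n)$ converging to a point of $K$, and $W_\infty(T)\ne\sigma(T)$ for every refining sequence. In particular, Salemi's conjecture is false.
\end{thm}

\begin{proof}
Let $C$ be a non-convex component of $K$. There are distinct $\mu,\beta\in C$ such that the open segment $(\mu,\beta)$ does not meet $C$. No non-trivial segment $[\mu,\mu']\subset[\mu,\beta]$ lies in $K$, since it would then lie in $C$. So we can choose $\lambda_0\in(\mu,\beta)\setminus K$ and distinct points $\mu_n\in(\mu,\lambda_0)\setminus K$ with $\mu_n\to\mu$.

Let $N_0$ be normal with spectrum $K$, and let $N_n$ be normal with spectrum $C\cup[\mu,\mu_n]$. By Herrero's theorem \cite{He}, a normal operator in $H$ whose spectrum is connected and contains $0$ is a norm limit of nilpotent operators. Hence there are operators $B_n$ with
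\[
B_n-\mu_n\ \text{nilpotent},\qquad\|B_n-N_n\|\le\eta/n.
\]
We define
\begin{equation}\label{Tdef}
T:=N_0^{(\infty)}\oplus\bigoplus_{n\ge1}B_n^{(\infty)}.
\end{equation}

If $\lambda\notin K$, then $\|(B_n-\lambda)^{-1}\|\le2/\dist(\lambda,C)$ for all large $n$. Since $\sigma(B_n)=\{\mu_n\}$, the spectrum of $T$ is as claimed, and $\lambda_0\in\rho(T)$. For the same reason, $\mu_n$ is not in the spectrum of the sum of the other summands in \eqref{Tdef}. So $\mu_n$ is isolated, and its Riesz projection is the orthogonal projection onto the space of $B_n^{(\infty)}$.

Finally, $\beta\in\sigma(N_n)$ implies $\|(B_n-\beta)^{-1}\|\ge n/\eta$. This norm is the essential norm of $(B_n^{(\infty)}-\beta)^{-1}$, and Corollary~\ref{obstruction} applies.
\end{proof}

\section{Triangular forms modulo compact operators}

In this section we construct the chains needed for the positive results. Rota \cite{R} and Hildebrandt \cite{Hi} showed that a similarity can bring the norm close to the spectral radius, and the numerical range close to the convex hull of the spectrum. We need a unitary version which can be iterated. It becomes available when the operator is repeated.

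\begin{lem}\label{schur}
Let $b$ be an element of a $C^*$-algebra $\fA$ with $\|b^n\|\le\tau^n$, $\tau>0$. Then there are a unitary $U\in M_n(C^*(b))$ and invertible $r_1,\dots,r_n\in C^*(b)$ such that
\[
\|r_jbr_j^{-1}\|\le\tau,\qquad j=1,\dots,n,
\]
and, for every $x\in\fA$ commuting with $b$, the matrix $U^*(x\otimes1_n)U$ is upper triangular with diagonal entries $r_jxr_j^{-1}$.
\end{lem}

\begin{proof}
We may assume that $\tau=1$. Identify a column $(v_0,\dots,v_{n-1})^\top$ with the polynomial $\sum v_kz^k$. Multiplication by $z$ modulo $z^n-b^n$ is given by the matrix $c$ with
\[
c\,(v_0,\dots,v_{n-1})^\top=(b^nv_{n-1},v_0,\dots,v_{n-2})^\top,\qquad\|c\|\le1.
\]
Let $\omega=\mathrm e^{2\pi\mathrm i/n}$ and $\varphi_j(z)=\prod_{i=j+1}^n(z-\omega^ib)$, so that $\varphi_0=z^n-b^n$ and $\varphi_n=1$. Let $V$ be the matrix with columns $\varphi_1,\dots,\varphi_n$. Its entries are polynomials in $b$, so it commutes with $x\otimes1_n$. It is invertible because $\varphi_j$ is monic of degree $n-j$.

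From $z\varphi_j=\omega^jb\,\varphi_j+\varphi_{j-1}$ we see that $\Lambda:=V^{-1}cV$ is upper triangular with diagonal entries $\omega^jb$. The Cholesky factorization of $V^*V$ in $M_n(C^*(b))$ gives $V=UR$, where $U$ is unitary and $R$ is upper triangular with invertible diagonal entries $r_j$. Then
\[
U^*(x\otimes1_n)U=R(x\otimes1_n)R^{-1},\qquad U^*cU=R\Lambda R^{-1}.
\]
The first identity gives the triangular form. The second shows that $\omega^jr_jbr_j^{-1}$ is an entry of a contraction.
\end{proof}

The lifting property provides the repetitions. The argument is the usual one from extension theory, see \cite{A}. The \emph{index} of an invertible element $y$ of a corner $e\cQ e$ is the Fredholm index of $y+1-e$.

\begin{lem}\label{absorb}
Let $\fA\subset\cQ$ be liftable and $n\in\N$. Then $\fA$ is contained in a liftable algebra $\fA'\cong M_{n+1}(\fA)\oplus M_n(\fA)$, in such a way that $a\in\fA$ corresponds to $(a\otimes1_{n+1},a\otimes1_n)$. If $a\in\fA$ is invertible with index $0$, then each of its $2n+1$ diagonal copies has index $0$.
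\end{lem}

\begin{proof}
Let $\iota:\fA\to\cQ$ be the inclusion and $\Phi$ its lifting. By Stinespring's theorem, $\Phi$ is the compression to $H$ of a representation $\varrho$ in a separable space $H\oplus H'$. We enlarge $H'$ so that $\varrho$ contains, inside $H'$, a faithful representation of infinite multiplicity. Since $\Phi$ is multiplicative modulo compact operators, the off-diagonal entries of $\varrho$ are compact. Thus $\pi\circ\varrho=\iota\oplus\iota'$ with an injective homomorphism $\iota':\fA\to\cQ(H')$. The compression of $\varrho$ to $H'$ is a lifting of $\iota'$.

By Voiculescu's theorem \cite{Vo}, an injective unital homomorphism from a separable $C^*$-algebra into $\cQ$ is unitarily equivalent to its sum with $\pi\circ\varrho'$, for any representation $\varrho'$ in a separable space. Taking $\varrho'=\varrho^{(n)}$, we may identify $\iota$ with $\iota^{(n+1)}\oplus\iota'^{(n)}$. Let $\fA'$ be the image of $M_{n+1}(\fA)\oplus M_n(\fA)$ under the entrywise application of $\iota$ and $\iota'$. Applying the two liftings entrywise shows that $\fA'$ is liftable.

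If $a$ is invertible, so is $\varrho(a)$. Hence the indices of $\iota(a)$ and $\iota'(a)$ add up to $0$.
\end{proof}

Let $R(t)\subset C^*(t)$ be the closure of the set of rational functions of $t$ with poles outside $\sigma(t)$. This is a commutative Banach algebra, and it contains all Riesz idempotents of $t$.

\begin{defn}
A \emph{flag} is a sequence $\cF=(e_1,\dots,e_l)$ of non-zero, mutually orthogonal projections in $\cQ$ with sum $1$ such that $e_ixe_j=0$ for $i>j$ and $x\in R(t)$. We put $E_\cF(x):=\sum_je_jxe_j$. The flag is \emph{liftable} if $t,e_1,\dots,e_l$ lie in a liftable algebra. It is \emph{balanced} at $\lambda\notin\sigma(t)$ if all $e_j(t-\lambda)e_j$ have index $0$.
\end{defn}

The map $E_\cF$ is a contractive unital homomorphism on $R(t)$, so it does not increase spectral radii. Refinements of flags are defined as for decompositions. Bounds on the norm or the real part of $E_\cF(x)$ persist under refinement.

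\begin{prop}\label{refine}
Let $\cF$ be a liftable flag and $x\in R(t)$.
\begin{enumerate}
\item[\rm(i)] For each $\tau>\spr x$ there is a liftable refinement $\cF'$ with $\|E_{\cF'}(x)\|\le\tau$ which is balanced wherever $\cF$ is.
\item[\rm(ii)] If $x$ is idempotent, there is a liftable refinement $\cF'$ such that $E_{\cF'}(x)$ is a sum of members of $\cF'$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\fA$ be a liftable algebra containing $t$ and $\cF$, and put $b=E_\cF(x)$. Suppose that $f_1,\dots,f_k$ are mutually orthogonal projections with sum $1$ which commute with all $e_j$, and that all elements of $E_\cF(R(t))$ are upper triangular with respect to them. Then the non-zero products $e_jf_i$, ordered lexicographically by $(j,i)$, form a flag $\cF'$ refining $\cF$, and $E_{\cF'}(x)=\sum_if_ibf_i$.

(i) Choose $n$ with $\|b^n\|\le\tau^n$ and $\|b^{n+1}\|\le\tau^{n+1}$, and take $\fA'$ from Lemma~\ref{absorb}. Apply Lemma~\ref{schur} in both summands of $\fA'$, and let $f_1,\dots,f_{2n+1}$ be the diagonal matrix units conjugated by the resulting unitaries. Their entries lie in $C^*(b)$, so they commute with the $e_j$. All elements of $E_\cF(R(t))$ commute with $b$ and are therefore upper triangular. Moreover, $\|f_ibf_i\|\le\tau$.

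Suppose that $\cF$ is balanced at $\lambda$. The element $a=e_j(t-\lambda)e_j+1-e_j$ commutes with $b$ and has index $0$. By Lemma~\ref{schur}, $f_iaf_i$ is similar to one of the diagonal copies of $a$, so it has index $0$ by Lemma~\ref{absorb}. Since
\[
f_iaf_i=e_jf_i(t-\lambda)e_jf_i+(1-e_j)f_i,
\]
the flag $\cF'$ is balanced at $\lambda$.

(ii) Now $b$ is idempotent. Let $f_1\in C^*(b)$ be its range projection, so that $f_1b=b$ and $bf_1=f_1$, and let $f_2=1-f_1$. Then $f_2yf_1=0$ for all $y$ commuting with $b$, and $f_1bf_1+f_2bf_2=f_1$.
\end{proof}

\begin{rem}\label{halfplane}
If $\sigma(x)$ lies in the open right half-plane, then $\spr(\kappa-x)<\kappa$ for large $\kappa>0$. Once $\|E_\cF(\kappa-x)\|<\kappa$, we have $\Re E_\cF(x)\gg0$.
\end{rem}

\begin{lem}\label{glue}
Let $\cF=(e_1,\dots,e_l)$ be a flag, and let $m\in\cQ$ commute with all $e_j$. If $\Re\big(mE_\cF(t-\lambda)\big)\gg0$, then $\sum_j\kappa^{2j}e_jm$ is a multiplier for $t$ at $\lambda$ for all large $\kappa>0$.
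\end{lem}

\begin{proof}
With $s=\sum_j\kappa^je_j$ we have $\Re(s^2m(t-\lambda))=s\Re\big(m\,s(t-\lambda)s^{-1}\big)s$. As $\kappa\to\infty$, triangularity gives $s(t-\lambda)s^{-1}\to E_\cF(t-\lambda)$.
\end{proof}

\section{Convergence of block numerical ranges to the spectrum}

In this section we prove three positive results. The first shows that the non-convexity in Theorem~\ref{counter} is needed.

\begin{thm}\label{convex}
Suppose that $T$ has the lifting property. Then there is a total refining sequence with
\[
\sigma(T)\subset W_\infty(T)\subset\sigma(T)\cup\bigcup_C\conv C,
\]
where $C$ runs through the components of the essential spectrum of $T$. In particular, $T$ has an estimable decomposition if all components of $\sigma(T)$ are convex.
\end{thm}

\begin{proof}
The algebra $R(t)$ is separable, and $\sigma(t)$ has only countably many relatively open and closed subsets. Starting from the flag $(1)$ and using the two parts of Proposition~\ref{refine} alternately, we obtain successive refinements $\cF_k$ with the following properties, where $E_k:=E_{\cF_k}$ and $\cD_k:=\operatorname{span}\cF_k$:
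\begin{enumerate}
\item[(a)] $\lim_k\|E_k(x)\|\le\spr x$ for all $x\in R(t)$;
\item[(b)] for each Riesz idempotent $q$ of $t$, we have $E_k(q)\in\cD_k$ for all large $k$.
\end{enumerate}
For (a) it suffices to treat each member of a countable dense set infinitely often, since the spectral radius is continuous on the commutative algebra $R(t)$.

Let $\lambda\in\rho(T)$ lie outside all the sets $\conv C$. For each component $C$ there is $\theta_C\in\C$ with $\Re(\theta_C(z-\lambda))>0$ on $C$, and hence on a relatively open and closed subset of $\sigma(t)$ containing $C$. By compactness there is a locally constant function $\theta$ on $\sigma(t)$ with
\[
\Re\big(\theta(z)(z-\lambda)\big)>0,\qquad z\in\sigma(t).
\]
Thus the spectrum of $\theta(t)(t-\lambda)\in R(t)$ lies in the open right half-plane. By (a), (b), and Remark~\ref{halfplane}, for large $k$ the element $m=E_k(\theta(t))$ lies in $\cD_k$ and satisfies $\Re(mE_k(t-\lambda))\gg0$. By Lemma~\ref{glue}, $\cD_k$ contains a multiplier at $\lambda$. Now apply Theorem~\ref{criterion}.

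For the last claim, note that each $C$ lies in a component of $\sigma(T)$.
\end{proof}

\begin{cor}\label{dichotomy}
For a non-empty compact set $K\subset\C$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] all components of $K$ are convex;
\item[\rm(ii)] every operator with the lifting property whose spectrum consists of $K$ and isolated points has an estimable decomposition.
\end{enumerate}
\end{cor}

\begin{proof}
The components of such a spectrum are points or components of $K$, so (i) implies (ii) by Theorem~\ref{convex}. The converse follows from Theorem~\ref{counter} and Remark~\ref{liftrem}.
\end{proof}

If the decompositions may be chosen anew for each level of accuracy, the shape of a spectrum of area zero no longer matters.

\begin{thm}\label{thin}
Suppose that $T$ has the lifting property and that $\sigma(T)$ has planar Lebesgue measure zero. Then for every open set $\Omega\supset\sigma(T)$ there is a decomposition $\cP$ with
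\[
\sigma(T)\subset\overline{W_\cP(T)}\subset\Omega.
\]
\end{thm}

\begin{proof}
Let $K=\{\lambda\mid|\lambda|\le\|T\|\}\setminus\Omega$, and choose $M>0$ with $\|(t-\lambda)^{-1}\|\le M$ on $K$. By Proposition~\ref{sufficient} it suffices to find a finite dimensional commutative $C^*$-subalgebra of $\cQ$ containing a multiplier at each point of $K$.

Let $\eps>0$. By the Hartogs--Rosenthal theorem \cite[Section~II.8]{G}, rational functions are dense in $C(\sigma(t))$. Choose a rational $g$ with $|g(z)-\Re z|<\eps$ on $\sigma(t)$, and put $x=g(t)$, $y=-\mathrm i(t-x)$. Then $t=x+\mathrm iy$, and the spectra of $x$ and $y$ lie in the strip $|\Im z|<\eps$. We apply Proposition~\ref{refine}~(i) and Remark~\ref{halfplane} successively to $\eps\pm\mathrm ix$ and $\eps\pm\mathrm iy$, starting from the flag $(1)$. This gives a flag $\cF$ which is balanced at every point of $\rho(T)$ and satisfies
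\[
\|\Im E_\cF(x)\|\le\eps,\qquad\|\Im E_\cF(y)\|\le\eps.
\]
The element $a=E_\cF(t)$ commutes with $E_\cF(x)-\mathrm iE_\cF(y)$, which differs from $a^*$ by at most $4\eps$. Hence $\|aa^*-a^*a\|\le8\eps\|t\|$.

We now use the quantitative form of Lin's theorem due to Kachkovskiy and Safarov \cite[Theorem~1.1]{KS}. In a unital $C^*$-algebra of real rank zero, the distance from $w$ to the normal elements with finite spectrum is at most
\[
C_0\Big(\|ww^*-w^*w\|^{1/2}+\sup_{\lambda\in\C}\dist(w-\lambda,\mathrm{GL}_0)\Big),
\]
where $C_0$ is an absolute constant and $\mathrm{GL}_0$ is the identity component of the invertible group. For $e\in\cF$, the corner $e\cQ e$ is a Calkin algebra. It has real rank zero, and its group $\mathrm{GL}_0$ consists of the invertible elements of index $0$. Since $\rho(T)$ is dense and $\cF$ is balanced there, the supremum vanishes for $w=ete$. So if $\eps$ is small enough, there is a normal element $\nu$ with finite spectrum which commutes with all $e\in\cF$ and satisfies $\|a-\nu\|\le1/(3M)$.

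For $\lambda\in K$ we have $\|(a-\lambda)^{-1}\|=\|E_\cF((t-\lambda)^{-1})\|\le M$. Hence $m=(\nu-\lambda)^{-1}$ exists, $\|m\|\le3M/2$, and
\[
\Re\big(m(a-\lambda)\big)=1+\Re\big(m(a-\nu)\big)\ge\tfrac12.
\]
By Lemma~\ref{glue}, the algebra generated by $\cF$ and $\nu$ contains a multiplier at $\lambda$.
\end{proof}

For essentially normal operators no condition on the spectrum is required.

\begin{thm}\label{essnormal}
If $TT^*-T^*T$ is compact, then $T$ has an estimable decomposition.
\end{thm}

\begin{proof}
Let $X$ be the union of $\sigma(t)$ and the points where $T-\lambda$ is Fredholm with non-zero index. Then $X$ is compact, $X\subset\sigma(T)$, and $\partial X\subset\sigma(t)$. Let $\psi:X\to Y$ be the quotient map which collapses each component of each vertical slice $X\cap\{\Re z=\xi\}$ to a point. By the monotone-light factorization theorem \cite[Chapter~VIII]{W}, $Y$ is compact and metrizable. The fibres of $\psi$ are points or segments, with end points in $\partial X$. Hence $\psi(\sigma(t))=Y$, and
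\[
\iota:C(Y)\to\cQ,\qquad\iota(f):=(f\circ\psi)(t),
\]
is injective.

We use the following facts from \cite{BDF}. The groups $\Ext(\cdot)$ depend functorially on the compact metrizable space. For $X\subset\C$, an element of $\Ext(X)$ vanishes if its indices at all points outside $X$ vanish. An extension whose class vanishes is the image under $\pi$ of a diagonal representation. The class of $t$ maps to zero in $\Ext(X)$ by the choice of $X$, so the class of $\iota$ vanishes in $\Ext(Y)$. Thus there are an orthonormal basis of $H$ and points $y_j\in Y$ with $\iota(f)=\pi(\operatorname{diag}f(y_j))$. Successively refined finite Borel partitions of $Y$ with mesh tending to zero now define a chain whose union has $\iota(C(Y))$ in its closure.

Let $\lambda\in\rho(T)$. Each fibre $\psi^{-1}(y)$ is convex and omits $\lambda$. So $\Re(\theta_y(z-\lambda))>0$ on it for some $\theta_y\in\C$. Since $\psi$ is a closed map, the same inequality holds on all nearby fibres. A partition of unity gives $f\in C(Y)$ with $\Re\big(f(\psi(z))(z-\lambda)\big)>0$ on $X$. Then $\iota(f)$ is a multiplier at $\lambda$, and so is every sufficiently close element of the chain. Theorem~\ref{criterion} completes the proof.
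\end{proof}

\begin{rem}
Two questions are left open. We do not know whether the lifting property can be dropped in Theorems~\ref{convex} and~\ref{thin}. Nor do we know whether Theorem~\ref{thin} extends to arbitrary spectra of positive area.
\end{rem}

\section{Application: Damped second order systems}

In this section we return to \eqref{sys} in the setting of \cite{JTTV}. Thus $A_0$ is self-adjoint and uniformly positive in $H$, and $H_{\frac12}$ is the domain of $A_0^{1/2}$ with the norm $\|A_0^{1/2}\cdot\|$. The operator $\widetilde D:=A_0^{-1/2}DA_0^{-1/2}$ is bounded and accretive, and $D$ maps the domain of $A_0$ into $H$. The operator $\cA$ in \eqref{AA} acts in $H_{\frac12}\times H$ and has a bounded inverse. By \cite[Section~2]{JTTV}, the unitary map $(z,w)\mapsto(A_0^{1/2}z,w)$ transforms $\cA^{-1}$ into
\begin{equation}\label{inverse}
\begin{bmatrix}-\widetilde D&-A_0^{-1/2}\\A_0^{-1/2}&0\end{bmatrix}.
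\end{equation}

The first result shows that no sequence of refinements need reach the spectrum, whether it starts from the decomposition $H_{\frac12}\times H$ or from any other.

\begin{thm}\label{dampneg}
There are bounded self-adjoint operators $A_0\ge I$ and $D\ge2I$ such that
\[
\sigma(\cA)=\{\lambda\in\C\mid|\lambda+3|=1\}\cup\Big\{-2-\frac1{n+1}\ \Big|\ n\in\N\Big\}
\]
and neither $\cA$ nor $\cA^{-1}$ has an estimable decomposition. Nevertheless, every neighbourhood of $\sigma(\cA)$ contains the closure of some block numerical range of $\cA$.
\end{thm}

\begin{proof}
Let $Z$ be the operator \eqref{Tdef} for the circle $K=\{|\lambda+3|=1\}$ and
\[
\eta=1,\qquad\mu=-2,\qquad\mu_n=-2-\frac1{n+1},\qquad\lambda_0=-3,\qquad\beta=-4.
\]
Then $\|Z+3\|\le2$, so $\Re Z\le-I$. Following the operator root method of Krein and Langer \cite{KL}, we put
\[
A_0:=Z^*Z\ge I,\qquad D:=-(Z+Z^*)\ge2I.
\]
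The map $(z,w)\mapsto2^{-1/2}(w+Zz,\,w-Zz)$ is unitary from $H_{\frac12}\times H$ onto $H\times H$. A direct computation shows that it transforms $\cA$ into
\[
\begin{bmatrix}Z&Z+Z^*\\0&Z^*\end{bmatrix}.
\]
The set $\sigma(Z)$ is symmetric with respect to the real axis, and it consists of approximate eigenvalues because it has no interior. Hence $\sigma(\cA)=\sigma(Z)$.

Like $Z$, the operator $\cA$ is an orthogonal sum of operators $\cA_n^{(\infty)}$, $n\ge0$. For $n\ge1$, the summand $\cA_n$ is triangular with diagonal entries $B_n$ and $B_n^*$. Since $\mu_n$ is real, $\sigma(\cA_n)=\{\mu_n\}$, and $\mu_n$ is not in the spectrum of the sum of the other summands. So the Riesz projection of $\cA$ at $\mu_n$ is self-adjoint. Moreover,
\[
\|(\cA_n+4)^{-1}\|\ge\|(B_n+4)^{-1}\|\ge n.
\]
Thus Corollary~\ref{obstruction} applies to $\cA$. It also applies to $\cA^{-1}$, with the points $1/\mu_n$, $-\frac13$, $-\frac14$, because $(\cA_n+4)^{-1}=\frac14\cA_n^{-1}(\cA_n^{-1}+\frac14)^{-1}$ and the norms $\|\cA_n^{-1}\|$ are bounded. The last claim follows from Theorem~\ref{thin}, since $\cA$ has infinite multiplicity.
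\end{proof}

If the undamped problem has discrete spectrum, the method is complete for self-adjoint damping, even when $D$ is as strong as $A_0$.

\begin{thm}\label{damppos}
Suppose that $A_0^{-1}$ is compact and that $\widetilde D$ is self-adjoint or, more generally, essentially normal. Then there is a total refining sequence of decompositions of $H_{\frac12}\times H$ with
\[
\sigma(\cA)=\bigcap_k\Big\{\lambda\in\C\setminus\{0\}\ \Big|\ \lambda^{-1}\in\overline{W_{\cP_k}(\cA^{-1})}\Big\}.
\]
\end{thm}

\begin{proof}
The operator \eqref{inverse} is a compact perturbation of $(-\widetilde D)\oplus0$ and hence essentially normal. Apply Theorem~\ref{essnormal} and the spectral mapping theorem for the inverse.
\end{proof}

\begin{example}
For the pinned pipe carrying a steady flow in \cite[Section~8]{JTTV} one has $H=L^2(0,1)$ and
\[
A_0=E\frac{\mathrm d^4}{\mathrm dr^4},\qquad D=\frac CE\,A_0+K\frac{\mathrm d}{\mathrm dr},
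\]
with positive constants $E$, $C$, $K$. Here $A_0^{-1}$ is compact and $\frac{\mathrm d}{\mathrm dr}A_0^{-1/2}$ is bounded, so $\widetilde D-\frac CEI$ is compact. By Theorem~\ref{damppos}, the spectrum of this problem is the intersection of a decreasing sequence of block numerical range enclosures, for all values of the physical constants.
\end{example}

\end{document}
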